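# Square-root exponents for parametric closure, minimum cut and assignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound how often the optimum of a combinatorial problem can change when its weights depend affinely on one parameter. For the parametric closure problem on a partial order of size $s$ (elements plus cover relations), the worst case is $2^{\Theta(\sqrt s)}$. This answers a question of Eppstein. For minimum source–sink cuts in networks with $M$ arcs, it is $2^{\Theta(\sqrt M)}$. We also prove that every planar projection of the $n\times n$ Birkhoff polytope has at most $2^{O(\sqrt n\log^{3/2}n)}$ vertices, improving the bound $2^{O(n)}$ of Hrubeš and Yehudayoff. A similar bound holds for matroid intersection and for all 0/1 polytopes with totally unimodular constraints.

## 1. Introduction

Let $X\subseteq\{0,1\}^d$ be nonempty and let $P=\operatorname{conv}X$. For $a,b\in\mathbb R^d$ put
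$$c_t=a+tb,\qquad f(t)=\min_{x\in X}c_t\cdot x .$$
The function $f$ is concave and piecewise linear. Let $\beta(P)$ be its largest possible number of breakpoints, over all real $a,b$. The largest number of vertices of a planar linear image of $P$, called its *shadow complexity*, lies between $\beta(P)+1$ and $2\beta(P)+2$. For general 0/1 polytopes it can be $2^{\Omega(d)}$ [10].

### Previous results

**Closure.** Here $X$ consists of the downsets of a partial order. Eppstein [6] proved polynomial bounds for semiorders, series-parallel orders, and orders of bounded width or treewidth. He left the general case open, asking for a nonlinear lower bound and for any nontrivial upper bound.

**Minimum cut.** Carstensen [3] constructed $n$-vertex networks with $2^{\Omega(n)}$ breakpoints; see also Mulmuley [11]. For $M$ arcs this gives $2^{\Omega(\sqrt M)}$. I know of no earlier general upper bound of the form $2^{o(M)}$.

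**Assignment.** Let $\mathcal B_n$ be the convex hull of the $n\times n$ permutation matrices. Hrubeš and Yehudayoff [9] showed
$$2^{\Omega(\log^2n)}\le\beta(\mathcal B_n)\le 2^{O(n)}$$
and asked for the true order. The lower bound comes from parametric shortest paths [4, 12]. Bhattacharjee, Campbell and Shome [2] recently proved a sharp quadratic bound for the special projections given by a complex matrix of rank one. To my knowledge, the general upper bound has not been improved.

### New results

**Theorem 1.** Let $P$ be the downset polytope of a partial order with $n\ge2$ elements and $M$ cover relations. Then
$$\beta(P)\le n^{O(1)}\,2^{6\sqrt M}\qquad\text{and}\qquad \beta(P)\le 2^{O(\sqrt{n\log n})}.$$
For every $m\ge2$ there is an order of height two with $m^2+m$ elements, $2m(m-1)$ cover relations, and $\beta(P)\ge2^m-1$.

**Theorem 2.** Consider networks with $M$ arcs whose capacities are affine in $t$ and nonnegative on an open interval. The largest possible number of breakpoints of the minimum source–sink cut value on that interval is $2^{\Theta(\sqrt M)}$.

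**Theorem 3.** $\beta(\mathcal B_n)\le 2^{O(\sqrt n\,\log^{3/2}n)}$.

**Theorem 4.** We have $\beta(P)\le2^{O(\sqrt d\,\log^{3/2}d)}$ in each of these cases:

1. $P=\{x\in[0,1]^d:Ax\le h\}$, with $A$ totally unimodular and $h$ integral.
2. $P$ is the polytope of common independent sets, or of common bases, of two matroids on $d$ elements.

The new content is the upper bounds. The lower bounds in Theorems 1 and 2 are a version of the phenomenon found by Carstensen, and we include a short direct proof.

Theorems 1 and 2 determine the exponent up to a constant factor in terms of input size. In terms of $n$ alone, Theorem 1 leaves a factor $\sqrt{\log n}$ in the exponent. Downset polytopes fall under Theorem 4(1), so that bound is optimal up to logarithmic factors in the exponent. Theorem 3 rules out growth $2^{\Omega(n)}$, but does not decide whether $\beta(\mathcal B_n)$ is quasipolynomial.

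### Method

Our normalization step is related to a device used by Akian, Gaubert and Niv [1] to prove their tropical Jacobi identity. They normalize a matrix by an optimal permutation to obtain a *definite form*, in which every cycle is dominated by the identity. Paths from different terms can then be cut and rejoined while their weights stay under control.

We normalize by linear programming duality and compare solutions that are optimal at different parameters. After normalization, everything spliced together from such solutions has small cost (Lemma 5). If an interval contains many breakpoints, splicing produces a *small* object, such as a short cycle, whose cost vanishes near that interval. There are few small objects, and this bounds the number of breakpoints (Lemma 6).

For matchings at a single parameter, Lemma 5 corresponds to the zero-circulation lemma of Fenner, Gurjar and Thierauf [7].

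## 2. Normalization and counting

Throughout, $d\ge2$ and
$$P=\operatorname{conv}X=\{x:Ax\le h\},$$
where $h$ is integral and the rows $A_i$ have entries in $\{0,\pm1\}$. All the polytopes above have such descriptions. Fix $a$ and $b$.

Intervals in the upper-bound proofs are compact and have positive length. For an interval $I$, let $X_I$ be the set of $x\in X$ that are optimal for some $t\in I$, and put
$$B(I)=\max_{x\in X_I}b\cdot x-\min_{x\in X_I}b\cdot x .$$
This is the sum of the drops in slope of $f$ at the breakpoints in $I$.

Call row $i$ *$I$-tight* if $A_ix=h_i$ for every $x\in X_I$, and define
$$W_I=\{z\in\mathbb R^d:A_iz=0\text{ for every $I$-tight row }i\}.$$
Differences of points of $X_I$ lie in $W_I$. If $I'\subseteq I$, then $W_{I'}\subseteq W_I$.

**Lemma 5 (normalization).** If $z\in W_I\cap\{0,\pm1\}^d$ and $t\in I$, then
$$|c_t\cdot z|\le d^2|I|B(I),\qquad |b\cdot z|\le2d^2B(I).$$

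*Proof.* Let $x\in X$ be optimal at $s\in I$, and let $x'\in X$ be optimal at $t$. Then
$$0\le c_t\cdot x-f(t)=c_s\cdot(x-x')+(t-s)\,b\cdot(x-x')\le |I|B(I).$$
By linear programming duality and Carathéodory's theorem, there are $y_i\ge0$, at most $d$ of them nonzero, such that
$$c_t=-\sum_i y_iA_i,\qquad c_t\cdot x-f(t)=\sum_i y_i(h_i-A_ix)\quad\text{for all }x .$$
For assignments, this is a definite form scaled so that all entries are nonnegative and an optimal permutation has zero entries.

If row $i$ is not $I$-tight, some $x\in X_I$ has $h_i-A_ix\ge1$. Hence $y_i\le|I|B(I)$. Only these rows contribute to $c_t\cdot z$, and $|A_iz|\le d$. This proves the first bound. Applying it at both endpoints of $I$ and subtracting proves the second. ∎

If $b\cdot z\ne0$, the affine function $t\mapsto c_t\cdot z$ has a unique *root* $\rho(z)$, and
$$|t-\rho(z)|=\frac{|c_t\cdot z|}{|b\cdot z|}.\tag{1}$$
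We call $z$ *$K$-close to $J$* if $b\cdot z\neq0$ and $\operatorname{dist}(\rho(z),J)\le K|J|$.

**Lemma 6 (counting).** Let $Z\subseteq\{0,\pm1\}^d$, and let $K\ge1$ and $N\ge2$ be integers. Suppose that every interval containing at least $N$ breakpoints has a $K$-close vector in $Z$. Then $f$ has at most $d^{O(1)}KN(|Z|+1)$ breakpoints.

*Proof.* We first recall an observation of Goemans (see [14]). For fixed $w\in\mathbb R^d$, the quantity $\lfloor\log_2|w\cdot z|\rfloor$ takes at most $D=O(d\log d)$ values over $z\in\{0,\pm1\}^d$ with $w\cdot z\ne0$.

Indeed, from $2k-1$ values we can select $z_1,\dots,z_k$ with $|w\cdot z_{i+1}|>2|w\cdot z_i|$. Their $2^k$ subset sums are distinct points of $\{-k,\dots,k\}^d$. Thus $2^k\le(2k+1)^d$, so $k=O(d\log d)$.

Let $\mathcal R$ be the set of roots of vectors in $Z$. If $\mathcal R$ is empty, there are fewer than $N$ breakpoints. Otherwise, classify each breakpoint $t\notin\mathcal R$ by a nearest root $\rho\in\mathcal R$, the sign of $t-\rho$, and the integer $j=\lfloor\log_2|t-\rho|\rfloor$.

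Every breakpoint $t$ is the root of a difference $z$ of two points of $X$. By (1),
$$|t-\rho|=|c_\rho\cdot z|/|b\cdot z|.$$
Applying the observation to the numerator and the denominator shows that each $\rho$ allows at most $2D^2$ values of $j$. So there are at most $4D^2|Z|$ classes.

A class lies in an interval of length $2^j$, and each of its members has distance at least $2^j$ from $\mathcal R$. Cut this interval into $K+2$ equal parts. Suppose one part contains $N$ members of the class, and let $J$ be their convex hull. By hypothesis, some root is within $(K+1)|J|<2^j$ of these members, a contradiction.

Hence each class has at most $(K+2)N$ members. At most $|Z|$ further breakpoints lie in $\mathcal R$. ∎

## 3. Closure and minimum cut

The downset polytope has $d=n$. It is described by $0\le x_v\le1$ and by $x_v\le x_u$ whenever $v$ covers $u$. We identify sets with their indicator vectors, writing $b(S)$ and $c_t(S)$ for their weights. A set is *connected* if it is connected in the undirected cover graph.

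For an interval $I$, form the graph of $I$-tight cover relations. An *$I$-block* is a component of this graph in which no element has an $I$-tight bound $x_v\ge0$ or $x_v\le1$. The definitions give three facts.

* Every $x\in X_I$ is constant on each block, and all points of $X_I$ agree outside the blocks.
* The indicator vectors of the blocks form a basis of $W_I$.
* If $I'\subseteq I$, each $I'$-block is a union of $I$-blocks, since $W_{I'}\subseteq W_I$.

**Proposition 7.** If $J$ contains $N\ge3$ breakpoints, there are at least $\frac14\log_2(N-1)$ pairwise disjoint connected sets that are $8n^7$-close to $J$.

*Proof.* **Step 1: nested intervals.** Let $\Sigma_0$ be the set of slopes of the $N-1$ pieces of $f$ between these breakpoints. Put
$$w_l=(4n^3)^{-l}\operatorname{diam}\Sigma_0 .$$

Suppose $\Sigma_l$ is a set of at least two consecutive slopes, with diameter at most $w_l$. Let $I_l$ run from the midpoint of the first corresponding piece to the midpoint of the last. Then $B(I_l)\le w_l$.

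Partition $\Sigma_l$ greedily: repeatedly take the smallest remaining slope $s$ and group it with all remaining slopes in $[s,s+w_{l+1}]$. Let $k_l$ be the number of groups, and let $\Sigma_{l+1}$ be a largest group. Stop on reaching a singleton. This happens because $w_l\to0$.

We obtain $J\supseteq I_0\supseteq I_1\supseteq\cdots$ and
$$\prod_l k_l\ge N-1 .$$
Call the $I_l$-blocks the blocks of *level $l$*. By Lemma 5, such a block $S$ satisfies
$$|c_t(S)|\le n^2|J|w_l\quad(t\in I_l),\qquad |b(S)|\le2n^2w_l.\tag{2}$$

**Step 2: many heavy blocks.** Call a level-$l$ block $S$

* *heavy* if $|b(S)|>w_{l+1}/n$;
* *useful* if $|b(S)|>w_{l+1}/(2n^2)$.

Heavy blocks are useful. By (1) and (2), useful blocks are $8n^7$-close to $J$.

The minima of the $k_l$ groups give $k_l$ points of $X_{I_l}$ whose $b$-values differ pairwise by more than $w_{l+1}$. No two of these points agree on all heavy blocks, because the other blocks contribute at most $w_{l+1}$ to the difference. So level $l$ has at least $\log_2k_l$ heavy blocks.

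Keep either the even or the odd levels, whichever have more heavy blocks. Let $\mathcal H$ be the resulting family of heavy blocks. Counted level by level, it has at least $\frac12\log_2(N-1)$ members.

**Step 3: disjointness.** If $S$ is heavy at level $l$ and $T$ is a block of level at least $l+2$, then (2) gives
$$|b(T)|\le2n^2w_{l+2}=\frac{w_{l+1}}{2n}<\frac{|b(S)|}2.\tag{3}$$
In particular, no set is counted twice in $\mathcal H$.

Any two members of $\mathcal H$ are disjoint or nested, and a proper subset has the smaller level. Thus inclusion makes $\mathcal H$ a rooted forest. In a rooted forest there are more leaves than nodes with two or more children. So at least half of the nodes have at most one child.

We assign a useful block to each such node. A leaf is itself useful. Now let $T$ have exactly one child $S$, of level $l$. Then $T\setminus S$ is a union of at most $n$ level-$l$ blocks, and (3) gives
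$$|b(T\setminus S)|>\frac{w_{l+1}}{2n}.$$
One of those blocks is therefore useful.

The leaves and these sets $T\setminus S$ are pairwise disjoint. Hence so are the assigned blocks. ∎

### Upper bounds in Theorem 1

Let $m\ge1$ be an integer and put $N=2^{4m}+1$. By Proposition 7, every interval with at least $N$ breakpoints has $m$ disjoint connected sets that are $8n^7$-close to it.

One of these sets has degree sum at most $2M/m$ in the cover graph. There are at most $n2^L$ connected sets with degree sum at most $L$. To see this, choose a starting element and repeatedly ask whether the first undecided neighbour of the current set belongs to the set. At most $L$ yes/no questions are asked. Lemma 6 now gives
$$\beta(P)\le n^{O(1)}2^{4m+2M/m}.$$
Taking $m=\lfloor\sqrt{M/2}\rfloor+1$ proves the first bound, since $4\sqrt2<6$.

Also, one of the $m$ sets has at most $n/m$ elements. There are at most $(em)^{n/m}$ such sets, so
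$$\beta(P)\le n^{O(1)}2^{4m}(em)^{n/m}.$$
Taking $m=\lceil\sqrt{n\log n}\rceil$ proves the second bound.

### Lower bound in Theorem 1

Put $\varepsilon=3^{-m}/10$ and $\eta_l=\sum_{1\le j<l}3^{-j}$. For $1\le l\le m$, take minimal elements $p_l$ and $q_l$ with respective weights
$$\varepsilon^l(\eta_l-t)\qquad\text{and}\qquad\varepsilon^l(\eta_l+t).$$
For each $j<l$, add one element covering $p_l$ and $q_j$, and one covering $q_l$ and $p_j$. Give both the weight $-2\cdot3^{-j}\varepsilon^l$. This order has the stated size.

An optimal downset contains every upper element that it is allowed to contain. Using $p_l,q_l$ also for membership indicators, its weight is $\sum_l\varepsilon^lE_l$, where
$$E_l=p_l\Big(\sum_{j<l}3^{-j}(1-2q_j)-t\Big)+q_l\Big(\sum_{j<l}3^{-j}(1-2p_j)+t\Big).$$
For $|t|\le\frac12$ we have $|E_l|\le2$.

Fix $s\in\{\pm1\}^m$ and take $t=\sum_j s_j3^{-j}$. Define a target choice by $(p_l,q_l)=(1,0)$ if $s_l=1$, and $(p_l,q_l)=(0,1)$ otherwise. If a choice agrees with the target before index $l$, then
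$$E_l=(q_l-p_l)\sum_{j\ge l}s_j3^{-j}.$$
The last sum has sign $s_l$ and absolute value greater than $3^{-m}/2$. A first deviation from the target at index $l$ therefore costs more than $\varepsilon^l3^{-m}/2$. All later indices together recover at most
$$\frac{4\varepsilon^{l+1}}{1-\varepsilon}<\frac{\varepsilon^l3^{-m}}2 .$$

So each of the $2^m$ targets is the unique optimum at some $t\in(-\frac12,\frac12)$. This gives at least $2^m-1$ breakpoints and completes the proof of Theorem 1. ∎

### Proof of Theorem 2

For the upper bound, discard loops and isolated vertices. Let $x_v=1$ mean that $v$ is on the source side. An arc $uv$ of capacity $\gamma(t)$ contributes
$$\gamma(t)\big(\max(x_u,x_v)-x_v\big)$$
to the cut. If an endpoint is the source or the sink, this is already affine in the free variables.

For every other arc, introduce a 0/1 variable $x_{uv}\ge x_u,x_v$ and use the contribution $\gamma(t)(x_{uv}-x_v)$. Wherever the capacities are nonnegative, the minimum is unchanged. Up to an affine function of $t$, we obtain a closure problem with at most $3M$ elements and $2M$ cover relations. Theorem 1 gives $2^{O(\sqrt M)}$.

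For the lower bound, apply Picard's reduction [13] to the order above, with $n=m^2+m$. Its weights have absolute value at most $1$ for $|t|\le\frac12$. For each element $v$, add an arc from the source to $v$ of capacity $1$, and an arc from $v$ to the sink of capacity $1+c_t(v)$. Add an arc $vu$ of capacity $3n$ whenever $v$ covers $u$.

A downset $S$ gives a cut of value $n+c_t(S)$. Any other set gives value at least $3n$, which is worse than the empty set. So the network has $O(m^2)$ arcs and at least $2^m-1$ breakpoints. ∎

## 4. The Birkhoff polytope

The next lemma holds in the general setting of Section 2. Put $Q=8d^4$.

**Lemma 8 (separated scales).** If $J$ contains at least $2Q^m$ breakpoints, there are intervals $J\supseteq I_1\supseteq\dots\supseteq I_m$ with $B_l:=B(I_l)>0$ that have the following property.

Suppose that $g_l\in W_{I_l}\cap\{0,\pm1\}^d$ and $|b\cdot g_l|\ge B_l/d^2$ for every $l$. Then the $g_l$ are distinct. Moreover, if $0\ne\sigma\in\{0,\pm1\}^m$ and $z=\sum_l\sigma_lg_l$ lies in $\{0,\pm1\}^d$, then $z$ is $2d^4$-close to $J$.

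*Proof.* Split $2Q^m$ consecutive breakpoints in $J$ into $Q$ equal consecutive groups. Let $I_1$ be the convex hull of a group with the least total drop in slope. Repeat inside that group to obtain $I_2$, and so on. Every $I_l$ contains at least two breakpoints, and $0<B_{l+1}\le B_l/Q$.

By Lemma 5,
$$|b\cdot g_{l+1}|\le2d^2B_{l+1}\le\frac{B_l}{4d^2}\le\frac{|b\cdot g_l|}4.$$
In particular, the $g_l$ are distinct.

Let $l$ be the first index with $\sigma_l\ne0$. Then $z\in W_{I_l}$, and
$$|b\cdot z|\ge\tfrac23|b\cdot g_l|\ge \frac{B_l}{2d^2}.$$
For $t\in I_l$, Lemma 5 gives $|c_t\cdot z|\le d^2|J|B_l$. Now apply (1). ∎

We also need a standard girth estimate, proved by ball growing.

**Lemma 9.** Let a simple graph have $v\ge2$ vertices and no cycle of length at most $2k+1$, where $k\ge\ln v$ is an integer. Then it can be made a forest by deleting at most $2v\ln v/k$ edges.

*Proof.* Choose a vertex, and let $n_r$ be the size of the ball of radius $r$ about it. Some $0\le r<k$ satisfies $n_{r+1}\le v^{1/k}n_r$. The ball of radius $r+1$ induces a tree, so exactly $n_{r+1}-n_r$ edges leave the ball of radius $r$.

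Delete those edges, set the smaller ball aside, and repeat in the remaining graph. The result is a forest. The number of deleted edges is at most $v(v^{1/k}-1)\le2v\ln v/k$. ∎

### Proof of Theorem 3

Here $d=n^2$, and $X$ consists of the perfect matchings of $K_{n,n}$. Put
$$k=\big\lceil\sqrt{n\ln(2n)}\,\big\rceil,\qquad m=\big\lfloor4n\ln(2n)/k\big\rfloor+1 .$$
Both numbers are $O(\sqrt{n\log n})$. Each cycle of $K_{n,n}$ defines, up to sign, a vector with alternating entries $\pm1$ on its edges. Let $Z$ consist of these vectors for cycles of length at most $2k+1$. Then $|Z|\le n^{O(k)}$.

Suppose $J$ contains at least $2Q^m$ breakpoints, and take the intervals from Lemma 8. Let $G_l$ be the union of the matchings in $X_{I_l}$. Then $G_1\supseteq\dots\supseteq G_m$, and $W_{I_l}$ consists of the matrices supported on $G_l$ with zero row and column sums.

Choose a spanning forest of $G_m$ and extend it successively to spanning forests of $G_{m-1},\dots,G_1$. Call the result $F$. For $e\in G_1\setminus F$, let $g_e$ be the vector of its fundamental cycle, with entry $+1$ at $e$. If $e\in G_l$, this cycle lies in $G_l$.

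Every $z\in W_{I_l}$ satisfies
$$z=\sum_{e\in G_l\setminus F}z_e\,g_e.\tag{4}$$
Indeed, the difference of the two sides is supported on a forest and has zero sum at every vertex, so it vanishes.

Apply (4) to $x-x'$, where $x,x'\in X_{I_l}$ and $b\cdot(x-x')=B_l$. We obtain an edge $e_l\in G_l\setminus F$ with $|b\cdot g_{e_l}|\ge B_l/d$. Lemma 8 therefore applies to the vectors $g_{e_l}$, and the edges $e_l$ are distinct.

Each $e_l$ joins two vertices in the same component of $F$. So at least $m$ edges must be deleted from $F\cup\{e_1,\dots,e_m\}$ to leave a forest. By Lemma 9 with $v=2n$, this graph has a cycle of length at most $2k+1$.

By (4), the vector of this cycle is a nonzero combination of the $g_{e_l}$ with coefficients in $\{0,\pm1\}$. It is therefore $2d^4$-close to $J$. Lemma 6 gives
$$\beta(\mathcal B_n)\le d^{O(1)}Q^m(|Z|+1)=n^{O(k+m)}=2^{O(\sqrt n\log^{3/2}n)}.\qquad∎$$

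## 5. Totally unimodular systems and matroid intersection

We write TU for totally unimodular. A *circuit* of a matrix is a minimal dependent set of columns. Every circuit of a TU matrix is the support of a kernel vector with entries in $\{0,\pm1\}$. We use the following result.

**Theorem (Gurjar, Thierauf and Vishnoi [8, Theorem 2.6]).** Let $p\ge2$. A TU matrix with at most $p$ columns and no circuit of size less than $r$ has at most $240p^5$ circuits of size less than $3r/2$.

**Lemma 10.** A TU matrix with $p\ge2$ columns and kernel dimension $m\ge1$ has a circuit of size $O(p\log p/m)$.

*Proof.* Let $\lambda$ be the least circuit size. We delete columns in rounds $r=\lambda,\frac32\lambda,\frac94\lambda,\dots$, continuing while $r\le p$.

At the start of round $r$, all remaining circuits have size at least $r$. At most $240p^5$ of them have size less than $3r/2$. In any family of such circuits, some column meets at least a fraction $r/p$ of the members. Greedily deleting $O((p/r)\log p)$ columns therefore destroys all circuits of size less than $3r/2$.

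At the end no circuit remains, so at least $m$ columns were deleted. Summing over the rounds gives $m=O(p\log p/\lambda)$. ∎

### Proof of Theorem 4

Put $m=\lceil\sqrt{d\log d}\rceil$. Suppose $J$ contains at least $2Q^m$ breakpoints, and take the intervals from Lemma 8. We claim that there are a nonsingular TU matrix $U$ of order $d$ and integers $r_1\le\dots\le r_m$ such that $W_{I_l}$ is the kernel of the first $r_l$ rows of $U$.

In case 1, the full constraint matrix, including the bounds, is TU. Choose a basis among the $I_1$-tight rows. Extend it to a basis among the $I_2$-tight rows, and so on. Finally, complete it with unit vectors.

In case 2, we use standard facts from [15, Chapter 41]. By Edmonds' theorem, the polytope of common independent sets is given by
$$x\ge0,\qquad x(S)\le\operatorname{rk}_j(S)\quad\text{for all $S$ and $j=1,2$}.$$
For common bases, the ground-set constraints become equations. For each matroid, the sets with an $I_l$-tight constraint are closed under union and intersection. Their indicator vectors are spanned by those of any maximal chain among them.

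These families grow with $l$, so we may choose each chain to extend the preceding one. The indicator vectors of the two final chains, together with the unit vectors, form a TU matrix [15, Theorem 41.11]. Selecting rows from it as in case 1 proves the claim.

By Jacobi's identity for complementary minors, $U^{-1}$ is TU. Its columns of index greater than $r_l$ form a basis of $W_{I_l}$.

Take $x,x'\in X_{I_l}$ with $b\cdot(x-x')=B_l$. The coordinates of $x-x'$ in this basis are entries of $U(x-x')$, so they have absolute value at most $d$. Hence some column $g_l\in W_{I_l}$ of $U^{-1}$ satisfies $|b\cdot g_l|\ge B_l/d^2$. By Lemma 8 these columns are distinct, and in particular $m\le d$.

The matrix $(g_1\ \cdots\ g_m\mid-\mathrm{Id}_d)$ is TU, has at most $2d$ columns, and has kernel dimension $m$. Lemma 10 gives a nonzero kernel vector $(\sigma,z)$ with entries in $\{0,\pm1\}$ and support of size at most
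$$L=O(d\log d/m)=O(\sqrt{d\log d}).$$
Since $z=\sum_l\sigma_lg_l$, we have $\sigma\ne0$. By Lemma 8, $z$ is $2d^4$-close to $J$.

At most $(2d+1)^L$ vectors in $\{0,\pm1\}^d$ have support of size at most $L$. Lemma 6 gives
$$\beta(P)\le d^{O(m+L)}=2^{O(\sqrt d\log^{3/2}d)}.\qquad∎$$

**Algorithmic consequence.** The method of Eisner and Severance [5] finds all $T$ breakpoints with $O(T+1)$ ordinary optimizations. So the parametric problems above can be solved within the stated bounds, up to polynomial factors, with matroids given by independence oracles. The same holds for minimizing a quasiconcave function of two linear objectives over downsets or assignments, since the minimum is attained at a vertex of the shadow.
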